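\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\renewcommand\vec{\mathbf}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Zt}{\mathbb{Z}_2}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\begin{document}

\title{Sparse online elimination for quantum LDPC decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cluster-based decoders for quantum LDPC codes must decide, after every growth step, whether a sparse linear system has become solvable. Online Gaussian elimination answers all of these questions for the price of one dense elimination. On a final system of size $N$ that price is $O(N^3)$, or about $N^\omega$ with fast matrix multiplication. We show that it can be undercut by a polynomial factor. Our first algorithm accepts arbitrary new rows and columns, maintains an exact solution, and takes expected total time $\Ot(N^{5/2})$ without fast matrix multiplication. For the updates which decoders make, a Monte Carlo variant takes time $\Ot(N^{3-1/(\omega-1)})$. This exponent is below $\omega$ whenever $\omega>2$, and is currently $11/5$ against $9/4$. On codes which are local in $D$ dimensions, a third algorithm takes time $\Ot(N^{3-3/D})$, which is $\Ot(N^{3/2})$ for the 2D colour code. These bounds hold for every syndrome and every growth rule, and they carry over to union--find, localized statistics and order-zero ordered-statistics decoding. Finally, we show that time $\Ot(N^2)$ suffices on any LDPC code when clusters are grown uniformly or smallest first.
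\end{abstract}

\section{Introduction} \label{sec:introduction}
Gaussian elimination solves any system of linear equations, and it adapts readily to a system which is revealed one row or column at a time. Its weakness is that it does not preserve sparsity, so a matrix with only a few nonzero entries per row may still demand cubic work. This weakness matters in quantum error correction, where sparse systems are solved constantly.

A quantum memory is protected by measuring parity checks and passing the outcomes to a classical decoder \cite{dennis}. For quantum low-density parity-check (qLDPC) codes, the decoder seeks a likely solution of a sparse equation $H\vec{x}=\boldsymbol{\sigma}$. Several general-purpose decoders do so by admitting columns of $H$ gradually until a solution appears. Examples are the generalised union--find (UF) decoder \cite{dlb}, ordered-statistics decoding (OSD) \cite{pk,roffe} and localized statistics decoding (LSD) \cite{lsd}.

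Griffiths, Benhemou and Browne \cite{gbb} showed that the generalised UF decoder can update an LUP decomposition as its clusters grow. The whole run then costs as much as one elimination on the final system, namely $O(N^3)$ for size $N$. Hillmann et al.\ \cite{lsd} had developed a related on-the-fly elimination for LSD, also with a cubic bound. Dense techniques lower the exponent to that of matrix multiplication \cite{sy15,brand}. Sparse solvers are faster on a single fixed system \cite{wiedemann}, but they have been regarded as unsuited to incremental use \cite{cc}.

In this work, we give online algorithms which exploit sparsity and whose \emph{total} cost is below that of a single dense elimination. To our knowledge, they are the first with this property. Table~\ref{tab:results} summarises the bounds. Section~\ref{sec:background} states the problem and the published results on which we rely. Section~\ref{sec:results} presents the algorithms and derives the complexity of the resulting decoders, and Section~\ref{sec:conclusion} discusses their limitations. Pseudocode is collected at the end as Algorithms~\ref{alg:border}--\ref{alg:push}.

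\begin{table}[t]
\centering
\caption{Exponent of $N$ in the total running time. The last column is the limit as $\omega$ decreases to $9/4$.}
\label{tab:results}
\begin{tabular}{lcc}
\hline
 & $\omega=3$ & $\omega\to9/4$ \\
\hline
\emph{Earlier online methods} & & \\
Online elimination \cite{gbb,lsd} & $3$ & -- \\
Dense block methods \cite{sy15,brand} & $3$ & $9/4$ \\
\hline
\emph{Any growth rule} & & \\
Any LDPC code (Theorems~\ref{thm:exact}, \ref{thm:fast}) & $5/2$ & $11/5$ \\
3D local code (Theorem~\ref{thm:local}) & $2$ & $2$ \\
2D local code (Theorem~\ref{thm:local}) & $3/2$ & $3/2$ \\
\hline
\emph{Uniform or smallest-first growth} & & \\
Any LDPC code (Theorem~\ref{thm:lookahead}) & $2$ & $2$ \\
3D local code (Theorem~\ref{thm:lookahead}) & $2$ & $3/2$ \\
2D local code (Theorem~\ref{thm:lookahead}) & $3/2$ & $9/8$ \\
\hline
\end{tabular}
\end{table}

\section{Background} \label{sec:background}
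\subsection{Gaussian elimination} \label{subsec:gaussian}
We work with a system
\begin{equation}
    M\vec{x}=\boldsymbol{\sigma}
\end{equation}
over $\Zt$. Its \emph{size} is the total number of rows, columns and nonzero entries of $M$. Let $W$ be the column space of $M$, and let $W^\perp$ be the space of row vectors which annihilate $W$. A vector lies outside $W$ exactly when some element of $W^\perp$ fails to annihilate it.

A column is \emph{basic} if it is not in the span of the columns before it. A consistent system has exactly one solution supported on the basic columns. We call it the \emph{basic solution}; it is what Gaussian elimination returns when the free variables are set to zero.

In the \emph{online problem}, the system starts empty. Each update appends either a column, or a row together with its bit of $\boldsymbol{\sigma}$. The algorithm must report the rank and whether the system is consistent before it sees the next update, which may depend on those answers. We write $N$ for the final size. A sequence of updates is \emph{row-first} if each new row is zero on all existing columns.

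Let $\omega\in[2,3]$ be any exponent such that $m\times m$ matrices in characteristic two can be multiplied in $O(m^\omega)$ operations. Schoolbook multiplication gives $\omega=3$, and every $\omega>9/4$ is now known to be admissible \cite{openai,abz}. Echelon forms and null spaces take $\Ot(m^\omega)$ operations \cite{imh}. Storjohann and Yang attained this exponent for an online problem with nonsingular leading submatrices \cite{sy15}; see also \cite{brand}. Rank and bases can also be maintained under general updates \cite{bns,bkz}. Over $N$ updates, none of these bounds falls below $N^\omega$.

Throughout, $n\geq N$ is a known upper bound, which in decoding is the size of the whole check matrix. The notation $\Ot$ hides factors polylogarithmic in $n/\varepsilon$, where $\varepsilon$ is the permitted failure probability, if there is one. We describe the algorithms as though $N$ were known. In general, we double an estimate of $N$ whenever it is exceeded and replay the updates, which costs a constant factor.

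\subsection{Sparse linear systems}
Krylov methods access a matrix only through products with vectors, and so they preserve its sparsity.

\begin{fact}[\cite{wiedemann,ks}] \label{fact:wiedemann}
A consistent binary system of size $N$ can be solved by a zero-error randomised algorithm in expected time $\Ot(N^2)$ and space $\Ot(N)$.
\end{fact}

This also decides consistency. Exactly one of the systems $M\vec{x}=\boldsymbol{\sigma}$ and $\vec{y}^\top(M|\boldsymbol{\sigma})=(\vec{0}|1)$ is solvable, so we may run the solver on both in parallel.

A \emph{block Hankel} matrix is one whose $(i,j)$ block depends only on $i+j$.

\begin{fact}[\cite{lcc}; {\cite[Sec.~4 and Appendix]{eggsv}}] \label{fact:hankel}
Let $T$ be a nonsingular block Hankel matrix over a field, with $t\times t$ blocks of dimension $b\times b$. In $\Ot(b^\omega t)$ field operations one can express $T^{-1}$ as a sum of two products of block Hankel and block Toeplitz matrices. By polynomial matrix multiplication, $T$ or $T^{-1}$ can then be applied to one vector in $\Ot(b^2t)$ operations, or to $b$ vectors in $\Ot(b^\omega t)$ operations.
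\end{fact}

Eberly et al.\ \cite{eggsv} used this to find the inverse or null space of a \emph{fixed} sparse matrix in time $\Ot(N^{3-1/(\omega-1)})$, and Casacuberta and Kyng improved the inversion bound using rectangular multiplication \cite{ck}. Those algorithms are offline, and they do not identify the basic columns.

\subsection{Quantum codes}
For a CSS code, bit-flip and phase-flip errors can be decoded separately, each from a binary check matrix $H$ and a syndrome $\boldsymbol{\sigma}$ in the image of $H$. The \emph{Tanner graph} joins each check (row) to the qubits (columns) on which it acts. We assume that its degree is at most a constant $\delta$ and that $H$ has no zero rows or columns. Sparse detector matrices for circuit-level noise have the same form.

We call $H$ \emph{$D$-local}, for a constant $D\geq2$, if its qubits have known positions in $\{0,\dots,L-1\}^D$, with $L$ polynomial in $n$, such that each point holds $O(1)$ qubits and the qubits of each check lie within distance $O(1)$ of one another. Periodic boundaries are included, since folding each coordinate by $a\mapsto\min(a,L-a)$ restores these properties. The three codes studied in \cite{gbb}, namely the 2D and 3D toric codes and the 2D colour code, are therefore local.

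\subsection{Union--find decoder} \label{subsec:uf}
The UF decoder \cite{dn}, as generalised in \cite{dlb}, maintains disjoint \emph{clusters} of Tanner graph vertices, beginning with one cluster per violated check. The system of a cluster has a row for each of its checks, and a column for each of its qubits whose checks all belong to it. The cluster is \emph{valid} if this system is consistent. A growth step adds vertices within distance two of a cluster and merges it with the clusters it meets. Once every cluster is valid, the decoder returns a solution for each. The union of the final clusters is the \emph{erasure} $\E$. Since a column enters only after all of its checks, the updates are row-first.

Decoders differ in their growth rule. \emph{Uniform} growth adds a layer of neighbours to every cluster, valid or not; this is the rule of \cite{dlb}, whose framework is adopted in \cite{gbb}. The original rule of \cite{dn} grows only the invalid clusters. LSD adds to each invalid cluster the neighbouring qubit which belief propagation ranks highest, together with its checks \cite{lsd}. \emph{Smallest-first} growth, a form of the weighted growth in \cite{dn}, always enlarges the invalid cluster with fewest vertices, either by a layer or by its highest-ranked neighbouring qubit. We assume that ties are broken by a fixed rule.

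Outside uniform growth, a cluster may pass between valid and invalid many times as it absorbs others, and each verdict affects which columns arrive next. This is why an online algorithm is needed in general.

\section{Results} \label{sec:results}
\subsection{Implicit inverses} \label{subsec:implicit}
The factors of an LUP decomposition can have $\Theta(N^2)$ nonzero entries, so even applying them to a new column may take quadratic time. We replace them with a smaller representation. The following lemma adapts the block Krylov factorisation of \cite{eggsv} to rectangular binary matrices. Its induction is a variant of the one in \cite[Thm.~2.1]{eggsv}.

\begin{lemma} \label{lem:inverse}
Let $A$ be a binary matrix of size at most $N$ with linearly independent columns, and let $1\leq b\leq N$. A zero-error algorithm builds, in expected time $\Ot(N^2+b^{\omega-1}N)$ and space $\Ot(bN)$, a representation of a binary matrix $G$ with $GA=I$. Either $G$ or $G^\top$ can then be applied to one vector in time $\Ot(N^2/b+bN)$, and to $b$ vectors in time $\Ot(N^2+b^{\omega-1}N)$.
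\end{lemma}

\begin{proof}
Replacing $A$ by $\diag(A,I)$, we may assume that it has $r=tb$ columns, where $t=O(N/b)$. Introduce indeterminates $\zeta_i,\xi_i,\eta_i$ and set
\begin{align}
    Z&=\diag(\zeta_1,\zeta_2,\dots), & B&=A^\top ZA, \nonumber\\
    X&=\diag(\xi_1I_b,\dots,\xi_tI_b), & V&=(\eta_1I_b,\dots,\eta_tI_b)^\top . \nonumber
\end{align}
Define the $r\times r$ block Krylov matrix
\begin{equation}
    K=\big(V,\ XBV,\ \dots,\ (XB)^{t-1}V\big) \ .
\end{equation}

By the Cauchy--Binet formula, the $j$th leading principal minor of $B$ is
\begin{equation}
    \sum_{|S|=j}\det\big(A[S,\{1,\dots,j\}]\big)^2\prod_{i\in S}\zeta_i \ .
\end{equation}
This polynomial is nonzero, because the first $j$ columns of $A$ are independent.

We deduce that $\det K\neq0$ by induction on $t$. For $t=1$ we have $\det K=\eta_1^b$. For $t>1$, let $B',X',V',K'$ be the corresponding matrices for the first $t-1$ blocks, and let $B''$ be the top-right $(r-b)\times b$ block of $B$. Put $P=X'B'$ and $U=PV'+\eta_tX'B''$. Setting $\xi_t=0$ turns $K$ into
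\begin{equation}
    \begin{pmatrix} V' & U & PU & \cdots & P^{t-2}U\\ \eta_tI_b&0&0&\cdots&0\end{pmatrix},
\end{equation}
whose determinant is $\eta_t^b\det(U,PU,\dots,P^{t-2}U)$. At $\eta_t=0$ the second factor equals $\det P\det K'\neq0$. Both factors are thus nonzero polynomials, which completes the induction.

The product $\det K\det B$ has degree at most $bt^2+r\leq2r^2$. Substitute independent uniform elements of a field $\mathbb{F}\supseteq\Zt$ with $4r^2\leq|\mathbb{F}|<8r^2$. By the Schwartz--Zippel lemma, $K$ and $B$ are both nonsingular with probability at least $1/2$. Since $B$ and $X$ are symmetric, $T=K^\top BK$ is block Hankel, with $(i,j)$ block
\begin{equation}
    T_{i+j}=V^\top B(XB)^{i+j}V \qquad (0\leq i,j<t) \ .
\end{equation}
If $T$ is nonsingular then $B^{-1}=KT^{-1}K^\top$, and so
\begin{equation} \label{eq:ghat}
    \widehat{G}=KT^{-1}K^\top A^\top Z
\end{equation}
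satisfies $\widehat{G}A=I$. Fix a $\Zt$-linear map $\phi:\mathbb{F}\to\Zt$ with $\phi(1)=1$, and let $G=\phi(\widehat{G})$ entrywise. For binary $\vec{v}$ we have $G\vec{v}=\phi(\widehat{G}\vec{v})$, and likewise for the transpose. In particular, $GA=I$.

Each of $A,B,X,V,Z$ and their transposes can be applied in $O(N)$ field operations. Hence $K$ (by Horner's rule) and $K^\top$ can be applied in $O(tN)=O(N^2/b)$ operations without being stored. All the blocks $T_j$ together take $O(tbN)=O(N^2)$ operations to compute and occupy $O(tb^2)=O(bN)$ field elements. The stated costs now follow from Equation~\ref{eq:ghat} and Fact~\ref{fact:hankel}.

It remains to recognise an unlucky substitution. Run the routine of Fact~\ref{fact:hankel} within its time bound, and use its output to solve against the two block columns
\begin{equation}
    (0;\dots;0;I_b) \quad\text{and}\quad (T_t;\dots;T_{2t-2};0) \ .
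\end{equation}
Check both solutions by multiplying by $T$, and draw new values if any step fails. The check passes if $T$ is nonsingular. Conversely, suppose that it passes and that the block row vector $(u_0,\dots,u_{t-1})$ annihilates $T$. It then annihilates both block columns. The first gives $u_{t-1}=0$, and the second then shows that $(0,u_0,\dots,u_{t-2})$ also annihilates $T$. Repeating this argument gives $u_i=0$ for all $i$, so $T$ is nonsingular.
\end{proof}

\subsection{Online elimination} \label{subsec:online}
Our first algorithm solves the same problem as the online LUP update of \cite{gbb}, with no restriction on the new rows. It combines a bordering formula in the style of Greville \cite{greville} with periodic refactorisation, as is customary in the simplex method \cite{doh}.

We maintain a set of rows $R$, a set of columns $J$ and a matrix $G$ supported on $J\times R$, such that
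\begin{equation} \label{eq:invariant}
    |R|=|J|=\rank M \ , \qquad MGM=M \ .
\end{equation}
The second identity shows that a vector $\vec{v}$ lies in $W$ if and only if $MG\vec{v}=\vec{v}$. Computing $G\boldsymbol{\sigma}$ therefore both tests and solves the system.

The invariant also determines $G$ from $R$ and $J$. The factorisation $M=M[:,J]\,G[J,R]\,M[R,:]$ forces $M[:,J]$ to have independent columns. Restricting it to the columns $J$ and cancelling $M[:,J]$ gives
\begin{equation} \label{eq:core}
    G[J,R]=M[R,J]^{-1} \ .
\end{equation}

Suppose that a column $\vec{c}$ is appended, giving $M'=(M|\vec{c})$. Compute $\vec{u}=G\vec{c}$ and the residual $\vec{r}=\vec{c}+M\vec{u}$. If $\vec{r}=\vec{0}$, the rank is unchanged and we append a zero row to $G$. Otherwise the rank increases. Let $i$ be the first index with $r_i=1$; by Equation~\ref{eq:core}, $i\notin R$. Set
\begin{equation} \label{eq:border}
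    \vec{y}^\top=\vec{e}_i^\top(I+MG) \ , \quad
    G'=\begin{pmatrix}G\\0\end{pmatrix}+\begin{pmatrix}\vec{u}\\1\end{pmatrix}\vec{y}^\top ,
\end{equation}
and add $i$ to $R$ and the new column to $J$. Then $G'$ has the required support. Moreover $\vec{y}^\top M=0$, $\vec{y}^\top\vec{c}=1$ and $M'G'=MG+\vec{r}\vec{y}^\top$, so
\begin{equation}
    M'G'M'=(M\,|\,M\vec{u}+\vec{r})=M' \ .
\end{equation}
The invariant is symmetric under transposition, so a new row is handled by the same step applied to $M^\top$ and $G^\top$.

\begin{theorem} \label{thm:exact}
For arbitrary updates, the online problem can be solved with zero error in expected total time $\Ot(N^{5/2})$ and space $\Ot(N^{3/2})$, without fast matrix multiplication. A solution is returned after every update which leaves the system consistent. For row-first updates, it is the basic solution.
\end{theorem}

\begin{proof}
Take $\omega=3$ and $b=\lceil\sqrt{N}\rceil$. Store $G$ as a representation from Lemma~\ref{lem:inverse}, padded with zeroes, plus at most $b$ unexpanded rank-one terms from Equation~\ref{eq:border}. Applying $G$ or $G^\top$ costs $\Ot(N^2/b+bN)=\Ot(N^{3/2})$. There are at most $N$ updates, and each needs $O(1)$ such products.

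When $b$ terms have accumulated, discard the stored form and apply Lemma~\ref{lem:inverse} to the sparse matrix $M[R,J]$. By Equation~\ref{eq:core}, this represents the same $G$. It happens at most $\sqrt{N}$ times, each at an expected cost of $\Ot(N^2)$.

For row-first updates, new rows leave $J$ unchanged. Thus $J$ is the set of basic columns, and $G\boldsymbol{\sigma}$ is supported on it.
\end{proof}

\subsection{Random witnesses} \label{subsec:witness}
The algorithm above cannot batch its products with $G$, because each depends on an update which has only just arrived. For row-first updates we avoid this by multiplying \emph{random} vectors, which can be chosen in advance. Random independence tests are used for dense matrices in \cite{sy14}, and the halving schedule below follows an idea from minimum cycle basis algorithms \cite{kmmp,aijmr}.

Regard every column, and $\boldsymbol{\sigma}$, as a vector in $\Zt^N$ which is zero on the rows yet to arrive. A new row then leaves $W$ unchanged, and we treat it as appending a zero column. A \emph{witness matrix} of height $h$ for $W$ is a random $h\times N$ matrix $Y$ whose rows are independent and uniform in $W^\perp$. For a fixed vector $\vec{v}$,
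\begin{equation} \label{eq:test}
    \Pr[Y\vec{v}=\vec{0}]=\begin{cases}1&\text{if }\vec{v}\in W,\\ 2^{-h}&\text{otherwise.}\end{cases}
\end{equation}

We need to create witness matrices and to update them. For the first task, let $A$ consist of the current basic columns and let $GA=I$. Right multiplication by $I+AG$ maps all row vectors into $W^\perp$ and fixes $W^\perp$ pointwise. Hence, if $\Gamma$ is a uniformly random $h\times N$ matrix,
\begin{equation} \label{eq:refill}
    Y=\Gamma+(\Gamma A)G
\end{equation}
is a witness matrix. For the second task, we give up one witness per new column.

\begin{lemma} \label{lem:restrict}
Let $Y$ be a witness matrix of height $h$ for $W$, and let $C$ be a fixed matrix with $q<h$ columns. Choose, as a function of $YC$ alone, an $(h-q)\times h$ matrix $S$ of full row rank with $SYC=0$. Then $SY$ is a witness matrix for the span $W'$ of $W$ and the columns of $C$.
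\end{lemma}

\begin{proof}
Such an $S$ exists because $\rank(YC)\leq q$. Write $W^\perp=W'^\perp\oplus U$, and correspondingly $Y=Y_1+Y_2$, where the two parts are independent and uniform. Since $YC=Y_2C$, the matrix $S$ is independent of $Y_1$. The rows of $SY_2$ lie in $U$ and annihilate $C$, so they lie in $U\cap W'^\perp=\{0\}$. Therefore $SY=SY_1$, which is uniform because $S$ has full row rank.
\end{proof}

We call this operation \emph{restriction}. It consists of two matrix products and a null space computation, and costs $\Ot(Nh^{\omega-1}+h^\omega)$.

Fix $\lambda=\Theta(\log(n/\varepsilon))$. The procedure \textsc{Serve}$(\ell,Y)$ receives a witness matrix of height $2^\ell+\lambda$ and handles the next $2^\ell$ updates. For $\ell>0$, it serves the first half recursively using the top $2^{\ell-1}+\lambda$ rows of $Y$. It then restricts the whole of $Y$ by the $2^{\ell-1}$ columns just seen, and serves the second half using the result. For $\ell=0$, it uses Equation~\ref{eq:test} to decide whether the new column is basic, restricts by that column, and then tests $\boldsymbol{\sigma}$.

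\begin{theorem} \label{thm:fast}
For row-first updates, with probability at least $1-\varepsilon$, the online problem is solved correctly in total time
\begin{equation}
    \Ot\big(N^{3-1/(\omega-1)}\big) \ .
\end{equation}
This includes finding the basic solution of the final system, if it is consistent.
\end{theorem}

\begin{proof}
Let $b$ be the largest power of two not exceeding $N^{1/(\omega-1)}$. Divide the updates into phases of length $b$. Each phase applies Lemma~\ref{lem:inverse} to the basic columns found so far, draws a witness matrix $Y$ of height $b+\lambda$ from Equation~\ref{eq:refill}, and calls \textsc{Serve}$(\log_2b,Y)$.

Consider the ideal run in which the updates, and the columns recorded as basic, are those resulting from correct answers. Correct answers are unique, so this sequence is independent of our random choices. By Lemma~\ref{lem:restrict} and induction, every test in the ideal run applies a witness matrix of height at least $\lambda$ to a fixed vector. The probability that any of the at most $2N$ tests errs is therefore at most $2N\cdot2^{-\lambda}$. The real run agrees with the ideal run up to the first error, so the same bound applies to it.

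Except with probability $\varepsilon/2$, every call to Lemma~\ref{lem:inverse} succeeds within $O(\log(n/\varepsilon))$ trials. Creating $Y$ then costs $\Ot(N^2+b^{\omega-1}N)$ per phase. The restrictions within a phase cost
\begin{equation}
    \sum_{\ell=0}^{\log_2b}\frac{b}{2^\ell}\,\Ot\big(N2^{\ell(\omega-1)}\big)=\Ot\big(Nb^{\omega-1}\big) \ ,
\end{equation}
which also covers the tests. Each of the $O(N/b)$ phases thus costs $\Ot(N^2)$. The basic solution is $G\boldsymbol{\sigma}$ for one last application of Lemma~\ref{lem:inverse}.
\end{proof}

The saving in the exponent over dense elimination is
\begin{equation}
    \omega-\left(3-\frac{1}{\omega-1}\right)=\frac{(\omega-2)^2}{\omega-1} \ ,
\end{equation}
which is positive for every $\omega>2$.

\subsection{Geometrically local codes} \label{subsec:local}
Now let $H$ be $D$-local, and suppose that the updates reveal rows and columns of $H$, each column after all of its checks. A fixed system of this kind can be solved by nested dissection \cite{george,lrt,ay}. We arrange the elimination as a merge tree, in the manner of \cite{liu}, on a randomly shifted grid, as in \cite{arora}. The tree can be run online because the number of vectors which a region \emph{ever} passes upwards is bounded by the size of its boundary, whatever the order of arrival.

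Let $g=\lceil\log_2L\rceil$, and translate all qubits by one uniformly random vector in $\{0,\dots,2^g-1\}^D$. Recursively halve the cube $[0,2^{g+1})^D$ along every axis. This gives a tree of \emph{boxes}, where a box of level $j$ has side $2^j$. Only boxes containing an inserted qubit are created. The \emph{home} of a check is the smallest box containing all of its qubits in $H$.

Each box keeps a list of vectors, each with a pivot position. A new column is sent to the level-$0$ box of its qubit. When a vector $\vec{v}$ reaches a box $Q$, we go through the list from oldest to newest, adding a list vector to $\vec{v}$ whenever $\vec{v}$ is nonzero at its pivot. Afterwards $\vec{v}$ vanishes at every pivot of the list, and one of three cases applies:
\begin{enumerate}
    \item If $\vec{v}=\vec{0}$, the column is declared not basic.
    \item If $\vec{v}$ is nonzero on a check whose home is $Q$, it joins the list with that pivot. We call it \emph{settled}, and the column is declared basic.
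    \item Otherwise, $\vec{v}$ joins the list with any nonzero position as its pivot, and a copy is sent to the parent of $Q$.
\end{enumerate}

Let $F_Q$ be the set of checks whose homes contain $Q$ and which act on a qubit of $Q$ inserted at some point in the run. Write $s_Q=|F_Q|$. By induction, every vector which reaches $Q$ or is stored there is supported on $F_Q$. In particular, Case~3 never occurs at the root.

\begin{lemma} \label{lem:settled}
Order the settled vectors by level, then by box, then from oldest to newest. Each vanishes at the pivots of its predecessors. After each insertion they form a basis of $W$, and the declaration made is correct.
\end{lemma}

\begin{proof}
Let a settled vector in $Q$ have pivot $i$, so that the home of $i$ is $Q$. Later vectors in $Q$ vanish at $i$ by construction. Any other box $Q'$ of equal or higher level is not contained in $Q$, so $i\notin F_{Q'}$. This proves the first claim, and with it linear independence.

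Assume that all stored vectors lie in $W$ and that the settled ones span it. When a column $\vec{c}$ is inserted, only previously stored vectors are added to it, so it stays in the coset $\vec{c}+W$. If it ends in Case~1, then $\vec{c}\in W$. If it ends in Case~2, independence gives $\vec{c}\notin W$, and the settled vectors span the enlarged space. The assumption is preserved in both cases.
\end{proof}

Reducing $\boldsymbol{\sigma}$ after every update would be too slow, so we maintain a witness matrix $Y$ of height $\lambda$, along with $Y\boldsymbol{\sigma}$. Each check receives a uniformly random column of $Y$ on arrival. The columns at pivots of settled vectors are then overwritten so that $Y\vec{v}=\vec{0}$ for every settled $\vec{v}$. By Lemma~\ref{lem:settled}, these equations are triangular and are solved uniquely by back-substitution. The remaining columns are free and uniform, so $Y$ is a witness matrix.

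When a vector settles in $Q$, we repeat the back-substitution only in the boxes $Q'\subseteq Q$. This changes $Y$ only at checks whose homes lie within $Q$. No such check belongs to $F_{Q''}$ for a box $Q''\not\subseteq Q$, so all other equations remain satisfied.

\begin{theorem} \label{thm:local}
For a $D$-local matrix revealed as above, with probability at least $1-\varepsilon$, the online problem is solved correctly in total time $\Ot(N^{3-3/D})$, without fast matrix multiplication. This includes finding the basic solution of the final system, if it is consistent.
\end{theorem}

\begin{proof}
The vectors in a list are independent, so the list of $Q$ has at most $s_Q$ entries, and one reduction costs $\Ot(s_Q^2)$. The vectors which a child sends to $Q$ are independent and supported on $F_Q$. Hence $Q$ receives at most $2^Ds_Q$ vectors in the entire run, or $O(1)$ if it has level $0$.

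At most $s_Q$ vectors settle in $Q$, and each triggers a back-substitution costing $\Ot(\sum_{Q'\subseteq Q}s_{Q'}^2)$. Every box lies within at most $g+2$ boxes, so the total work is
\begin{equation} \label{eq:work}
    \Ot\Big(N+\max_Qs_Q\cdot\sum_Qs_Q^2\Big) \ .
\end{equation}

We bound $s_Q$ in two ways. Let $Q$ have level $j\geq1$. The qubits of a check in $F_Q$ meet a child of $Q$ but are not contained in it, so they lie within distance $O(1)$ of a face of that child. Therefore
\begin{equation} \label{eq:surface}
    s_Q=O\big(2^{j(D-1)}\big) \ ,
\end{equation}
which also holds for $j=0$. Next, a given check has a home of level at least $j$ with probability $O(2^{-j})$ over the translation, and it belongs to at most $\delta$ sets $F_Q$ on that level. By Markov's inequality and a union bound over levels, with probability at least $1/2$ we have
\begin{equation} \label{eq:markov}
    \sum_{Q\text{ of level }j}s_Q=\Ot\big(N2^{-j}\big) \quad\text{for all }j \ .
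\end{equation}
As in Theorem~\ref{thm:fast}, we analyse the ideal run, whose updates are independent of the translation.

Bound each $s_Q$ by Equation~\ref{eq:surface} when $2^j\leq N^{1/D}$, and by Equation~\ref{eq:markov} otherwise. The sum of $s_Q^2$ over level $j$ is then $\Ot(N2^{j(D-2)})$ in the first case and $\Ot(N^24^{-j})$ in the second. It follows that
\begin{equation} \label{eq:fronts}
    \max_Qs_Q=\Ot\big(N^{1-1/D}\big) , \quad \sum_Qs_Q^2=\Ot\big(N^{2-2/D}\big) ,
\end{equation}
and Equation~\ref{eq:work} is $\Ot(N^{3-3/D})$. If the work exceeds this budget, we replay the updates with fresh randomness. Except with probability $\varepsilon/2$, this requires $O(\log(1/\varepsilon))$ attempts. By Equation~\ref{eq:test}, the choice of $\lambda$ keeps the chance of any wrong consistency test below $\varepsilon/2$.

To obtain the basic solution, repeat the elimination on the basic columns alone, with the same translation, and log every addition. Reduce $\boldsymbol{\sigma}$ in the order of Lemma~\ref{lem:settled} to write it as a sum of settled vectors. Reading the log backwards converts this into a sum of basic columns, within the same time bound.
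\end{proof}

The bound depends polynomially only on the size of the cluster, whatever its shape, and logarithmically on the size of the code.

If all columns are known in advance, each box can instead compute one echelon form of its incoming vectors, with the checks whose home is that box ordered first. Reducing $\boldsymbol{\sigma}$ then tests and solves the system with zero error. By Equation~\ref{eq:fronts}, the expected cost is
\begin{equation} \label{eq:offline}
    \Ot\Big(N+\sum_Qs_Q^\omega\Big)=\Ot\big(N^{\omega(1-1/D)}\big) \ ,
\end{equation}
which is the familiar offline exponent of nested dissection \cite{lrt,ay}.

\subsection{Complexity analysis} \label{subsec:complexity}
We now apply these algorithms to decoding. Let $\gamma$ be $5/2$, $3-1/(\omega-1)$ or, for a $D$-local code, $3-3/D$. The guarantee is zero error and expected time in the first case, and success probability $1-\varepsilon$ in the others.

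\begin{corollary} \label{cor:decoders}
For every LDPC code, syndrome and growth rule, all validity tests and final solutions of a cluster decoder can be computed in time
\begin{equation}
    \Ot\Big(\sum_C|C|^\gamma\Big)\leq\Ot\big(|\E|^\gamma\big) \ ,
\end{equation}
where the sum is over the final clusters. The clusters and the correction are those given by Gaussian elimination with columns in order of arrival and free variables set to zero. Likewise, the order-zero OSD correction can be computed in time $\Ot(n^\gamma)$.
\end{corollary}

\begin{proof}
Run one instance of the online algorithm per cluster, with failure probability $\varepsilon/n$ where applicable. When two clusters merge, discard the instance of the smaller and append its rows and then its columns to the larger. Then append whatever the growth step adds. The two old systems share no rows, so the updates are row-first and each column keeps its status as basic or not.

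Assign to each instance the cluster it held when it was discarded or when decoding ended. A vertex which moves to another instance at least doubles the size of its cluster. The instances whose assigned clusters have size in $[2^j,2^{j+1})$ are therefore disjoint. Within a final cluster $C$ there are at most $|C|/2^j$ of them, and they cost $\Ot(|C|2^{j(\gamma-1)})$ together. Summing over $2^j\leq|C|$ gives $\Ot(|C|^\gamma)$.

Order-zero OSD returns the basic solution of $H\vec{x}=\boldsymbol{\sigma}$ with the columns sorted by reliability \cite{pk,roffe}. We obtain it by appending all rows and then the sorted columns.
\end{proof}

For two of the growth rules we can do better still by simulating growth ahead of the decoder. Sparse solvers were suggested in \cite{dlb}, and the uniform case below is a routine doubling search. The smallest-first case needs a further argument, as validity is not monotone there.

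\begin{theorem} \label{thm:lookahead}
Let $\beta=2$, or let $\beta=\omega(1-1/D)$ for a $D$-local code. With uniform or smallest-first growth, the final clusters of the generalised UF decoder, and a solution within each, can be found with zero error in expected time $\Ot(|\E|^\beta)$.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:wiedemann} or Equation~\ref{eq:offline}, a fixed set of $s$ vertices can be tested and solved in expected time $\Ot(s^\beta)$.

Under uniform growth, the clusters after $\rho$ steps are the components of the ball of radius $\rho$ around the violated checks. They are all valid exactly when the system of the ball is consistent \cite{dlb}, and this is monotone in $\rho$. Test the initial ball, and test again whenever the ball has doubled in size since the last test or has stopped growing. One step multiplies its size by at most $\delta+1$, so the first successful test involves at most $2(\delta+1)|\E|$ vertices. Binary search then finds the least valid radius with $O(\log|\E|)$ further tests.

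Under smallest-first growth, divide the run into epochs $s=1,2,4,\dots$. Epoch $s$ begins with all clusters of fewer than $s$ vertices valid, and ends once all clusters of fewer than $2s$ vertices are valid. Larger clusters are not selected during the epoch, so their validity is not needed.

At the start of the epoch, test each cluster of size in $[s,2s)$. For each invalid one, $C_0$, list the clusters $C_0\subset C_1\subset\cdots$ which it would become if it alone kept growing, stopping before size $2s$. Breadth-first search or a priority queue does this in time $\Ot(s)$. Any cluster absorbed along this chain has fewer than $s$ vertices and is therefore valid. The other added vertices include no violated checks. Hence, if $C_i$ is valid then so is $C_{i+1}$, and a binary search determines the validity of the whole chain.

We claim that every cluster of size below $2s$ which is actually formed during the epoch belongs to a chain. Inductively, the cluster being grown is some $C_i$, of size at least $s$. If the result has size below $2s$, every other cluster it meets has size below $s$. Such a cluster is unchanged since the epoch began, because all clusters formed in the epoch have size at least $s$. The step therefore agrees with the simulation and produces $C_{i+1}$. So the epoch needs no further tests.

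A final cluster $C$ contains at most $|C|/s$ of the clusters tested at the start of epoch $s$, each accounting for $\Ot(s^\beta)$ work. Since $\beta\geq1$, summing over epochs gives $\Ot(|C|^\beta)$, which also covers the final solution.
\end{proof}

In particular, the $O(|\E|^3)$ bound of \cite{gbb} becomes $\Ot(|\E|^2)$ on every LDPC code. In their regime of `well-behaved' codes and low-weight errors, where $|\E|\leq d/2$ for code distance $d$, their $O(d^3)$ becomes $\Ot(d^2)$.

\section{Conclusion} \label{sec:conclusion}
We have shown that a sparse linear system can be followed through every step of its growth in less time than dense elimination needs to solve it once. The cubic cost of \cite{gbb,lsd} falls to $\Ot(N^{5/2})$ with schoolbook matrix multiplication, to $N^{11/5+o(1)}$ with fast multiplication, and to $\Ot(N^{3/2})$ on 2D local codes. The clusters and corrections are unchanged, up to a failure probability which can be made inverse-polynomially small at polylogarithmic cost.

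These are asymptotic bounds on total work, and individual updates can be slow. We report no simulations and make no claim about the code sizes at which the algorithms overtake ordinary elimination. Algorithm~\ref{alg:push} is the simplest to implement, as it needs neither extension fields nor polynomial arithmetic. We have not determined whether time $\Ot(N^2)$ is attainable for arbitrary growth on arbitrary LDPC codes.

Two recent works bear on these results. Zhao, Yuan and Liu \cite{zyl} give a different decoder with linear expected time under sufficiently weak noise and exponential time in the worst case, whereas our bounds hold for every syndrome. A preprint of Sun \cite{sun} claims that the matrix multiplication exponent is $2$, which we have neither verified nor used. If it is correct, both the dense exponent and that of Theorem~\ref{thm:fast} tend to $2$, while our improvements for any fixed $\omega>2$ stand.

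\begin{algorithm}[t]
\caption{Appending a column (transpose for a row)}
\label{alg:border}
\begin{algorithmic}[1]
\Require $M,G,R,J$ satisfying Equation~\ref{eq:invariant}; column $\vec{c}$
\State $\vec{u}\gets G\vec{c}$, \ $\vec{r}\gets\vec{c}+M\vec{u}$
\If{$\vec{r}=\vec{0}$}
    \State Pad $G$ with a zero row
\Else
    \State $i\gets$ first index with $r_i=1$
    \State $\vec{y}\gets\vec{e}_i+G^\top M^\top\vec{e}_i$
    \State Pad $G$ and store the term $(\vec{u};1)\,\vec{y}^\top$
    \State Add $i$ to $R$ and the new column to $J$
\EndIf
\State $M\gets(M|\vec{c})$
\If{$\lceil\sqrt{N}\rceil$ terms are stored}
    \State Rebuild $G$ from $M[R,J]$ \Comment{Lemma~\ref{lem:inverse}}
\EndIf
\State Report rank $|J|$, and solution $G\boldsymbol{\sigma}$ if $MG\boldsymbol{\sigma}=\boldsymbol{\sigma}$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{\textsc{Serve}$(\ell,Y)$}
\label{alg:serve}
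\begin{algorithmic}[1]
\Require Witness matrix $Y$ of height $2^\ell+\lambda$
\If{$\ell=0$}
    \State Read an update, with column $\vec{c}$ \Comment{$\vec{0}$ for a row}
    \State Declare $\vec{c}$ basic if and only if $Y\vec{c}\neq\vec{0}$
    \State Restrict $Y$ by $\vec{c}$ \Comment{Lemma~\ref{lem:restrict}}
    \State Report consistency if and only if $Y\boldsymbol{\sigma}=\vec{0}$
\Else
    \State \textsc{Serve}$(\ell-1,\ \text{top } 2^{\ell-1}+\lambda \text{ rows of } Y)$
    \State Restrict $Y$ by the $2^{\ell-1}$ columns just read
    \State \textsc{Serve}$(\ell-1,Y)$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Appending a column of a local code}
\label{alg:push}
\begin{algorithmic}[1]
\Require Column $\vec{v}$; level-$0$ box $Q$ of its qubit
\Loop
    \State Reduce $\vec{v}$ by the list of $Q$, oldest first
    \If{$\vec{v}=\vec{0}$}
        \State \Return not basic
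    \ElsIf{$v_i=1$ for a check $i$ with home $Q$}
        \State Store $\vec{v}$ in $Q$ as settled, with pivot $i$
        \State Back-substitute within $Q$, updating $Y$ and $Y\boldsymbol{\sigma}$
        \State \Return basic
    \Else
        \State Store $\vec{v}$ in $Q$ with any nonzero position as pivot
        \State $Q\gets$ parent of $Q$
    \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{thebibliography}{99}
\small
\bibitem{dennis} E. Dennis, A. Kitaev, A. Landahl and J. Preskill, ``Topological quantum memory,'' \emph{J. Math. Phys.}, vol.~43, pp.~4452--4505, 2002.
\bibitem{dlb} N. Delfosse, V. Londe and M. E. Beverland, ``Toward a union-find decoder for quantum LDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, pp.~3187--3199, 2022.
\bibitem{pk} P. Panteleev and G. Kalachev, ``Degenerate quantum LDPC codes with good finite length performance,'' \emph{Quantum}, vol.~5, p.~585, 2021.
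\bibitem{roffe} J. Roffe, D. R. White, S. Burton and E. T. Campbell, ``Decoding across the quantum low-density parity-check code landscape,'' \emph{Phys. Rev. Research}, vol.~2, p.~043423, 2020.
\bibitem{lsd} T. Hillmann, L. Berent, A. O. Quintavalle, J. Eisert, R. Wille and J. Roffe, ``Localized statistics decoding for quantum low-density parity-check codes,'' \emph{Nat. Commun.}, vol.~16, p.~8214, 2025.
\bibitem{gbb} S. J. Griffiths, A. Benhemou and D. E. Browne, ``Online Gaussian elimination for quantum LDPC decoding,'' arXiv:2504.05080, 2025.
\bibitem{sy15} A. Storjohann and S. Yang, ``A relaxed algorithm for online matrix inversion,'' in \emph{Proc. ISSAC}, 2015.
\bibitem{brand} J. van den Brand, ``Unifying matrix data structures: Simplifying and speeding up iterative algorithms,'' arXiv:2010.13888, 2020.
\bibitem{wiedemann} D. H. Wiedemann, ``Solving sparse linear equations over finite fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, pp.~54--62, 1986.
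\bibitem{cc} D. Charles and K. Chellapilla, ``Bloomier filters: A second look,'' arXiv:0807.0928, Sec.~5, 2008.
\bibitem{openai} OpenAI, ``An upper bound of 9/4 for the matrix multiplication exponent,'' preprint, github.com/openai/math, 2026.
\bibitem{abz} A. Amanov, M. van den Berg and J. Zuiddam, ``Multiplying matrices via polynomials: Exposition and barriers,'' arXiv:2610.30054, Thm.~1.1, 2026.
\bibitem{imh} O. H. Ibarra, S. Moran and R. Hui, ``A generalization of the fast LUP matrix decomposition algorithm and applications,'' \emph{J. Algorithms}, vol.~3, pp.~45--56, 1982.
\bibitem{bns} J. van den Brand, D. Nanongkai and T. Saranurak, ``Dynamic matrix inverse: Improved algorithms and matching conditional lower bounds,'' arXiv:1905.05067, 2019.
\bibitem{bkz} J. van den Brand, V. Kumar and D. J. Zhang, ``Dynamic rank, basis, and matching,'' arXiv:2605.09917, 2026.
\bibitem{ks} E. Kaltofen and B. D. Saunders, ``On Wiedemann's method of solving sparse linear systems,'' in \emph{Proc. AAECC-9}, 1991.
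\bibitem{lcc} G. Labahn, D. K. Choi and S. Cabay, ``The inverses of block Hankel and block Toeplitz matrices,'' \emph{SIAM J. Comput.}, vol.~19, pp.~98--123, 1990.
\bibitem{eggsv} W. Eberly, M. Giesbrecht, P. Giorgi, A. Storjohann and G. Villard, ``Faster inversion and other black box matrix computations using efficient block projections,'' in \emph{Proc. ISSAC}, 2007, arXiv:cs/0701188.
\bibitem{ck} S. Casacuberta and R. Kyng, ``Faster sparse matrix inversion and rank computation in finite fields,'' arXiv:2106.09830, 2021.
\bibitem{dn} N. Delfosse and N. H. Nickerson, ``Almost-linear time decoding algorithm for topological codes,'' \emph{Quantum}, vol.~5, p.~595, 2021.
\bibitem{greville} T. N. E. Greville, ``Some applications of the pseudoinverse of a matrix,'' \emph{SIAM Rev.}, vol.~2, pp.~15--22, 1960.
\bibitem{doh} G. B. Dantzig and W. Orchard-Hays, ``The product form for the inverse in the simplex method,'' \emph{Math. Tables Aids Comput.}, vol.~8, pp.~64--67, 1954.
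\bibitem{sy14} A. Storjohann and S. Yang, ``Linear independence oracles and applications to rectangular and low rank linear systems,'' in \emph{Proc. ISSAC}, 2014.
\bibitem{kmmp} T. Kavitha, K. Mehlhorn, D. Michail and K. Paluch, ``A faster algorithm for minimum cycle basis of graphs,'' in \emph{Proc. ICALP}, 2004.
\bibitem{aijmr} E. Amaldi, C. Iuliano, T. Jurkiewicz, K. Mehlhorn and R. Rizzi, ``Breaking the $O(m^2n)$ barrier for minimum cycle bases,'' in \emph{Proc. ESA}, 2009.
\bibitem{george} A. George, ``Nested dissection of a regular finite element mesh,'' \emph{SIAM J. Numer. Anal.}, vol.~10, pp.~345--363, 1973.
\bibitem{lrt} R. J. Lipton, D. J. Rose and R. E. Tarjan, ``Generalized nested dissection,'' \emph{SIAM J. Numer. Anal.}, vol.~16, pp.~346--358, 1979.
\bibitem{ay} N. Alon and R. Yuster, ``Matrix sparsification and nested dissection over arbitrary fields,'' \emph{J. ACM}, vol.~60, no.~4, 2013.
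\bibitem{liu} J. W. H. Liu, ``On general row merging schemes for sparse Givens transformations,'' \emph{SIAM J. Sci. Stat. Comput.}, vol.~7, pp.~1190--1211, 1986.
\bibitem{arora} S. Arora, ``Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems,'' \emph{J. ACM}, vol.~45, pp.~753--782, 1998.
\bibitem{zyl} Y. Zhao, Y. Yuan and D. E. Liu, ``Minimum-weight decoding of general qLDPC codes with linear expected sequential time and logarithmic expected parallel time,'' arXiv:2612.37329, 2026.
\bibitem{sun} Z.-W. Sun, ``Tensor degenerations for matrix multiplication,'' arXiv:2610.13971, 2026.
\end{thebibliography}

\end{document}
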